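\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The front of a branching L\'evy process:\\ a limit theorem without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles move according to a non-lattice L\'evy process $X$ and split in two at rate $a$.
Let $m(t)$ be the level at which $e^{at}t^{-1}\Prob\{X_t>m(t)\}$, the integrand in the test for exponential moments of first passage times, crosses the value $a$.
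We prove that the position of the rightmost particle, centered at $m(t)$, converges in law to a randomly shifted Gumbel distribution.
Apart from one degenerate family, this holds whenever $X_1$ has a finite exponential moment of some positive order.
We deduce a necessary and sufficient condition for Bramson's logarithmic correction, and show that in general the correction can oscillate between logarithmic and almost linear size.

\smallskip\noindent
\emph{Keywords:} branching L\'evy process $\cdot$ Bramson correction $\cdot$ cycle lemma $\cdot$ exponential moment $\cdot$ first passage time $\cdot$ Fisher--KPP equation

\noindent
2020 Mathematics Subject Classification: Primary: 60G51, 60J80. Secondary: 35K57
\end{abstract}

\section{Introduction and main results}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process with c\`adl\`ag paths and $X_0=0$, and put $\Psi(\theta):=\log\E[e^{\theta X_1}]\in(-\infty,\infty]$ for $\theta\ge0$.
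Fix $a>0$. In the \emph{branching L\'evy process}, a particle starts at the origin, moves like $X$, and splits at rate $a$ into two particles, which continue independently in the same way.
We write $\cN_t$ for the set of particles alive at time $t$, $X_u(t)$ for the position of $u\in\cN_t$, and
\[
M_t:=\max_{u\in\cN_t}X_u(t).
\]
The function $f(t,x)=\Prob\{M_t>x\}$ is the mild solution, with step initial data, of the Fisher--KPP equation $\partial_tf=\mathcal Af+af(1-f)$, where $\mathcal A$ is the generator of $-X$.

Let $r>0$ and let $T$ be the first passage time of $X$ below $s\mapsto cs-r$.
On average, $e^{at}\Prob\{T>t\}$ particles stay above this barrier up to time $t$.
Aurzada, Iksanov and Meiners \cite[Theorem 1.2]{AIM} proved that, if $\Prob\{X_1>c\}>0$, then $\E[e^{aT}]<\infty$ is equivalent to
\begin{equation}\label{eq:AIM}
\int_1^\infty \frac{e^{at}}{t}\,\Prob\{X_t\ge ct-r\}\,\dd t<\infty,
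\end{equation}
and also to $a\le\sup_{\theta\ge0}(c\theta-\Psi(\theta))$. The critical slope is therefore
\begin{equation}\label{eq:v}
v:=\inf_{\theta>0}\frac{a+\Psi(\theta)}{\theta},
\end{equation}
which is the almost sure limit of $M_t/t$ \cite{Biggins}.
See \cite{Kyprianou,GJ} for the links between this threshold, travelling waves and quasi-stationary laws.

Thus the convergence of \eqref{eq:AIM} determines the speed of the front.
We show that a level curve of the integrand determines its exact position. Define
\begin{equation}\label{eq:m}
m(t):=\inf\Big\{x\in\R:\ \frac{e^{at}}{t}\,\Prob\{X_t>x\}\le a\Big\},\qquad t>0.
\end{equation}
Our assumptions are:
\begin{itemize}
\item[(A1)] $X$ is non-lattice: the law of $X_1$ is not carried by a set of the form $c+d\Z$.
\item[(A2)] The infimum in \eqref{eq:v} is finite and is attained at some $\gamma\in(0,\infty)$.
\end{itemize}
The speed is finite if and only if $\Psi(\theta)<\infty$ for some $\theta>0$.
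In that case (A2) holds by lower semicontinuity if $\Psi(\theta)/\theta\to\infty$ as $\theta\to\infty$.
Otherwise $X$ is a linear drift minus a subordinator, and (A2) holds exactly when the total jump rate exceeds $a$.
So, among processes with finite speed, (A2) excludes only a drift minus an increasing compound Poisson process of rate at most $a$.

\begin{Thm}\label{Thm:main}
Assume {\rm(A1)} and {\rm(A2)}. There is a random variable $Z$ with values in $(0,\infty)$ such that
\[
\lim_{t\to\infty}\Prob\{M_t-m(t)\le x\}=w(x):=\E\big[\exp(-Ze^{-\gamma x})\big],\qquad x\in\R.
\]
The limit is a travelling wave of speed $v$, that is,
$w(x)=\E\big[\prod_{u\in\cN_s}w(x+vs-X_u(s))\big]$ for all $s\ge0$ and $x\in\R$.
\end{Thm}

Earlier limit theorems for $M_t$ put conditions on the Esscher transform $\Prob^\gamma$, which has density $e^{\gamma(X_t-vt)+at}$ with respect to $\Prob$ up to time $t$.
Under $\Prob^\gamma$, the variable $X_1-v$ has a finite mean, which is at most $0$. It may have no moment of order greater than one.

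For Brownian motion, the theorem is due to Bramson \cite{Bramson78,Bramson83} and Lalley and Sellke \cite{LS}.
For branching random walks, the correction $\frac{3}{2\gamma}\log t$ was found by Addario-Berry and Reed \cite{ABR} and Hu and Shi \cite{HS}.
A\"id\'ekon \cite{Aidekon} proved convergence in law when the tilted step is centered with finite variance.
Graham \cite{Graham} obtained the logarithmic correction for nonlocal Fisher--KPP equations.
Liu and Zhang \cite{LZ} treated tilted steps with centered stable limits, and Barral, Hu and Madaule \cite{BHM} treated non-centered tilted steps with a regularly varying density.
Bramson and Zeitouni \cite{BZ} proved tightness around the median under tail conditions, without locating the median.

The discrete-time results allow more general reproduction than the binary splitting considered here.
The point of Theorem \ref{Thm:main} is that the motion is arbitrary and that one centering serves in all cases.
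Outside the regular classes just listed, we know of no earlier determination of the front up to $O(1)$.

The theorem reduces the study of the \emph{delay} $D(t):=\gamma(vt-m(t))$ to that of the marginals of $X$. In particular, it identifies the range of Bramson's formula.

\begin{Thm}\label{Thm:Bramson}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(a)] If $X_1$ has mean $v$ and finite variance $\sigma^2$ under $\Prob^\gamma$, then
$D(t)=\frac32\log t+\log(a\gamma\sigma\sqrt{2\pi})+o(1)$.
\item[(b)] In every other case, $D(t)-\frac32\log t\to\infty$.
\end{itemize}
Hence $M_t-vt+\frac{3}{2\gamma}\log t$ is tight as $t\to\infty$ if and only if the hypothesis of {\rm(a)} holds.
\end{Thm}

The factor $1/t$ in \eqref{eq:m} enters through the following inequality, which needs neither (A1) nor (A2).

\begin{Prop}\label{Prop:ineq}
Let $M'$ be an independent copy of $M$. For all $t>0$ and all Borel sets $B$,
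\[
\Prob\{M_t\in B\}^2\le\frac{e^{at}\,\Prob\{X_t\in B\}}{2at}\bigg(\Prob\{M_t\in B\}+2a\int_0^t\Prob\{M_s+M'_{t-s}\in B\}\,\dd s\bigg).
\]
\end{Prop}

The proofs are in Section \ref{sec:proofs}, the examples in Section \ref{sec:Exa}, and the required facts about $m$ in the appendix.
Cyclic rotation of ancestral paths was used for branching random walks by McDiarmid \cite{McD} and in \cite{ABR}.
Barriers, second moments and conditioning on an early generation come from \cite{Bramson78,LS,Aidekon}.
In our setting the front may lie at an almost linear distance from $vt$, and no central limit theorem is available.
The tools that deal with this are the inequality above, the strict superadditivity of $m$ (Lemma \ref{Lem:m}(c)), and a cycle lemma for superadditive barriers (Lemma \ref{Lem:cycle}).

\section{Proofs of the main results}\label{sec:proofs}

Replacing $X_t$ by $\gamma(X_{t/a}-vt/a)$, we assume until the end of the proof of Theorem \ref{Thm:main} that $a=\gamma=1$ and $v=0$.
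Then $\Psi(1)=-1=\min\Psi$ and
\begin{equation}\label{eq:F}
F(t,x):=e^t\,\Prob\{X_t>x\}=\E^\gamma[e^{-X_t};X_t>x]\le e^{-x}.
\end{equation}
We redefine $m(t):=0$ for $0\le t<1$ and put $\Delta(s,t):=m(s+t)-m(s)-m(t)$.
Constants $C$ may change from line to line, and subscripts show the parameters on which they depend.
The next lemma is proved in the appendix.

\begin{Lemma}\label{Lem:m}
\begin{itemize}
\item[(a)] The function $m$ is locally bounded, $m(t)\le-\log t$ for $t\ge1$, and $m(t)=o(t)$.
As $t\to\infty$, $m(t+s)-m(t)\to0$ locally uniformly in $s$, and $F(t,m(t)+z)/t\to e^{-z}$ for each $z\in\R$.
\item[(b)] For $\delta>0$, $t\ge1$ and $z\in\R$, we have $F(t,m(t)+z)\le C_\delta\, t\,e^{-z+\delta|z|}$.
\item[(c)] There is $C_0\ge0$ such that $\Delta(s,t)\ge\frac43\log(1+s\wedge t)-C_0$ for all $s,t>0$.
\end{itemize}
\end{Lemma}

By (a), $|m(t+s)-m(t)|\le C_L$ for all $t\ge0$ and $0\le s\le L$.
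We fix $\lambda:=0.999$ and $\eps:=0.02$. By (c), for $\kappa\in\{\lambda,\lambda-2\eps\}$ and $0\le L\le t/2$,
\begin{equation}\label{eq:sum}
e^{-\kappa\Delta(s,t-s)}\le \frac{C}{(1+s\wedge(t-s))^{6/5}},\qquad
\int_L^{t-L}e^{-\kappa\Delta(s,t-s)}\,\dd s\le \frac{C}{(1+L)^{1/5}}.
\end{equation}

\paragraph{Ancestral lines.}
A \emph{line} $\omega$ of length $t$ is a c\`adl\`ag path $(Y_s)_{0\le s\le t}$ with $Y_0=0$, together with a finite set of \emph{marks} in $(0,t)$.
Sums and products over $s$ extend over the marks.
Let $\Q_t$ be $e^t$ times the law of $X$ on $[0,t]$ with an independent Poisson process of marks of rate $2$.

The line of a particle in $\cN_t$ is read \emph{backwards} in time: $Y_s$ is its displacement during the last $s$ time units, and $s$ is a mark if an ancestor split at time $t-s$.
Thus $Y_t$ is its position, and $Y_t-Y_s$ is the position of that ancestor.
Time reversal preserves $\Q_t$, so the many-to-one formula \cite{HH} takes the following form.
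The expected sum over $u\in\cN_t$ of a functional of $u$ and the tree equals the $\Q_t$-integral of its expectation for a distinguished particle, from whose line an independent copy of the process branches off at each mark.
The copy at the mark $s$ runs for time $s$. In the left-to-right order of the genealogical tree, it precedes or follows the distinguished particle with probability $1/2$ each.

A mark $s$ cuts $\omega$ into two lines $\omega_{[0,s]}$ and $\omega_{[s,t]}$.
Let $R_s\omega$ be $\omega_{[s,t]}$ followed by $\omega_{[0,s]}$, and let $R_s^+\omega$ be the same line with a mark at the junction.
Mecke's formula and the independence and stationarity of increments give, for $\Phi\ge0$,
\begin{align}
\Q_t\Big[\sum_s\Phi(\omega_{[0,s]},\omega_{[s,t]})\Big]&=2\int_0^t(\Q_s\otimes\Q_{t-s})[\Phi]\,\dd s,\label{eq:split}\\
\Q_t\Big[\sum_s\Phi(R_s\omega)\Big]&=2t\,\Q_t[\Phi].\label{eq:rot}
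\end{align}

A \emph{weight} is a measurable function $\chi$ from lines to $[0,1]$ such that $\chi(\omega)\le\chi(\omega_{[0,s]})$ for every mark $s$.
It defines measures $\rho_t(\dd y):=\Q_t[\chi;Y_t\in\dd y]$. We use two kinds of weights.

First, call the leftmost in genealogical order among the particles at position $M_t$ the \emph{leader}.
By the many-to-one formula, the line of the leader has law $\Q_t[W;\,\cdot\,]$, where
\[
W(\omega):=\prod_s\big(1-p(s,Y_s)\big),\qquad p(s,y):=\tfrac12\big(\Prob\{M_s\ge y\}+\Prob\{M_s>y\}\big).
\]
So $W$ is a weight, and its measure $\rho_t$ is the law of $M_t$.

Second, for $h\ge0$, call a line of length $t$ \emph{$h$-good} if $Y_s>m(s)-h$ at every mark $s$ and at $s=t$.
The indicator of this property is a weight, and we denote its measures by $B_t^h$.

\begin{Lemma}\label{Lem:CS}
For every weight, every $t>0$ and every Borel function $f\ge0$,
\[
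\Big(\int f\,\dd\rho_t\Big)^2\le\frac{\Q_t[f(Y_t)]}{2t}\bigg(\int f\,\dd\rho_t+2\int_0^t\!\!\int f\,\dd(\rho_s*\rho_{t-s})\,\dd s\bigg).
\]
\end{Lemma}

\begin{proof}
Let $N:=\sum_s\chi(R_s\omega)$. Rotations preserve $Y_t$, so \eqref{eq:rot} gives $\Q_t[f(Y_t)N]=2t\int f\,\dd\rho_t$ and
\[
\Q_t[f(Y_t)N^2]=2t\,\Q_t\Big[f(Y_t)\chi(\omega)\Big(\chi(\omega)+\sum_s\chi(R_s^+\omega)\Big)\Big].
\]
Now $\chi^2\le\chi$ and $\chi(\omega)\chi(R_s^+\omega)\le\chi(\omega_{[0,s]})\chi(\omega_{[s,t]})$.
Apply \eqref{eq:split} and the Cauchy--Schwarz inequality $\Q_t[fN]^2\le\Q_t[f]\,\Q_t[fN^2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:ineq}]
A linear time change reduces the claim to $a=1$. Take $\chi=W$ and $f=\1_B$ in Lemma \ref{Lem:CS}, whose proof used no assumption on $X$.
\end{proof}

\begin{Lemma}\label{Lem:UB}
Let $h\ge0$, and suppose that the measures of a weight satisfy $\rho_t((-\infty,m(t)-h])\le1$ for all $t$. Then
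\[
K_t:=\int e^{\lambda(y-m(t))}\rho_t(\dd y)\le Ce^{\eps h}\qquad\text{for all }t>0,
\]
where $C$ depends neither on $h$ nor on the weight.
\end{Lemma}

\begin{proof}
For $t<1$, we have $K_t\le e^t\,\E[e^{\lambda X_t}]\le e$.
For $t\ge1$, let $f(y):=e^{\lambda(y-m(t))}\1_{\{y>m(t)-h\}}$.
Integration by parts and Lemma \ref{Lem:m}(b) with $\delta=(1-\lambda)/2$ give $\Q_t[f(Y_t)]\le\Lambda t$, where $\Lambda:=Ce^{2(1-\lambda)h}\ge1$.
By hypothesis, $K_t\le1+\int f\,\dd\rho_t$. In particular, $K_t\le C\Lambda(1+t)$ for all $t>0$.
Moreover, Lemma \ref{Lem:CS} yields
\[
K_t^2\le2+\Lambda\Big(K_t+2\int_0^tK_sK_{t-s}\,e^{-\lambda\Delta(s,t-s)}\,\dd s\Big),\qquad t\ge1.
\]
Put $K^*_t:=1\vee\sup_{s\le t}K_s<\infty$.
In the integral, bound the factor with the larger time index by $K_t^*$ and use \eqref{eq:sum}.
Taking the supremum and dividing by $K_t^*$, we obtain a constant $C_1$ such that
\[
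K_t^*\le C_1\Lambda\Big(1+\int_0^tK_s(1+s)^{-6/5}\,\dd s\Big).
\]
Let $s_0:=(10C_1\Lambda)^5$. The range $s>s_0$ contributes at most $K_t^*/2$ to the right-hand side.
The integral over $s\le s_0$ is at most $C\Lambda s_0$.
Hence $K_t^*\le C\Lambda^7$, and $14(1-\lambda)\le\eps$ finishes the proof.
\end{proof}

The lemma applies to $W$ with $h=0$ and to the $h$-good lines. Thus, for $t>0$, $h\ge0$ and $y,z\in\R$,
\begin{gather}
\E[e^{\lambda(M_t-m(t))}]\le C,\qquad p(t,y)\le Ce^{-\lambda(y-m(t))},\label{eq:UBM}\\
B_t^h((m(t)+z,\infty))\le Ce^{\eps h-\lambda z},\qquad B_t^h(\R)\le Ce^{(\lambda+\eps)h}.\label{eq:UBB}
\end{gather}

We next show that good lines keep away from the barrier.
For $L\ge2$ and $t\ge 2L$, call a line \emph{$L$-regular} if $Y_t\le m(t)+\log L$ and
\[
Y_s>m(s)+2\Delta(s,t-s)\qquad\text{at all marks }s\in[L,t-L].
\]
For bounded $s$, we have $\Delta(s,t-s)=-m(s)+o(1)$ as $t\to\infty$. Also $m(s)\le-\log s$.
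Hence, if $2\le L_0\le L$ and $t$ is large in terms of $L$, every $L_0$-regular line satisfies
\begin{equation}\label{eq:reg}
Y_s>0\ \text{ at marks }s\in[L_0,L],\qquad Y_s>Y_t\ \text{ at marks }s\in[t-L,t-L_0].
\end{equation}

\begin{Lemma}\label{Lem:rep}
Let $h\ge0$ and $z\in\R$, and let $G$ be the set of $h$-good lines with $Y_t>m(t)+z$. For every Borel function $g\ge0$,
\begin{equation}\label{eq:rep}
\Q_t\Big[\sum_sg(s)e^{-\eps(Y_s-m(s))};G\Big]\le C_{h,z}\int_0^tg(s)e^{-\lamb\lambda\Delta(s,t-s)}\,\dd s.
\end{equation}
The lines in $G$ that are not $L$-regular have $\Q_t$-measure at most $C_{h,z}L^{-1/5}$.
\end{Lemma}

\begin{proof}
Let $\omega\in G$, let $s$ be a mark, and put $\zeta:=Y_s-m(s)>-h$.
The part $\omega_{[0,s]}$ is $h$-good. Since $\Delta\ge-C_0$, the part $\omega_{[s,t]}$ is $(h+\zeta+C_0)$-good.
Its increment exceeds $m(t-s)+z+\Delta(s,t-s)-\zeta$.
By \eqref{eq:UBB}, such second parts have $\Q_{t-s}$-measure at most $C_{h,z}\,e^{(\lambda+\eps)\zeta}e^{-\lambda\Delta(s,t-s)}$.
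Multiply by $e^{-\eps\zeta}$, integrate against $B_s^h$ using Lemma \ref{Lem:UB}, and apply \eqref{eq:split}. This proves \eqref{eq:rep}.

For the last claim, take $g(s)=e^{2\eps\Delta(s,t-s)}\1_{[L,t-L]}(s)$.
A mark that violates regularity contributes at least $1$ to the sum, so \eqref{eq:sum} applies.
Lines with $Y_t>m(t)+\log L$ are covered by \eqref{eq:UBB}.
\end{proof}

For a linear barrier, the classical cycle lemma provides a good rotation of every path ending above the barrier.
For our barrier there may be exceptions, but they are rare.

\begin{Lemma}\label{Lem:cycle}
For $z\in\R$ and all sufficiently large $h$,
\[
\limsup_{t\to\infty}\frac1t\,\Q_t\{Y_t>m(t)+z,\ R_s\omega\text{ is $h$-good for no mark }s\}\le C_ze^{-h/2}.
\]
\end{Lemma}

\begin{proof}
Let $h\ge C_0+|z|$. Lines without marks contribute $e^{-2t}F(t,m(t)+z)=o(t)$.
Take any other line in the event, and extend its increments and marks $t$-periodically to $\R$.
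An \emph{arc} is the part of this path between two marks at distance $k\in(0,t]$.
It is \emph{good} if it is an $h$-good line, and \emph{slow} if its increment is at most $m(k)-h$.
Thus an arc is good if and only if none of its initial subarcs, itself included, is slow.
Arcs of length $t$ are not slow, and by assumption they are not good.
Since $h\ge C_0$, an arc made of two adjacent slow arcs is slow.

For a mark $r$, let $r^+$ be the last mark in $(r,r+t)$ such that $[r,r^+]$ is slow.
The arc $[r^+,r+t]$ is good, since a slow initial subarc would produce a longer slow arc starting at $r$.
If $k$ is its length, its increment exceeds
\begin{equation}\label{eq:steep}
m(t)+z-(m(t-k)-h)=m(k)+\Delta(k,t-k)+z+h.
\end{equation}
Call a good arc of length $k<t$ \emph{steep} if its increment exceeds \eqref{eq:steep}.
By periodicity, $[\phi(r),r]$ is steep for every mark $r$, where $\phi(r):=r^+-t$.

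Choose a good arc $[c,c']$ of maximal length. Put $c_0:=c+t>c'$ and $c_{i+1}:=\phi(c_i)$, and let $J$ be the first index with $c_J\le c'$.
Then $c_J>c$, for otherwise the good arc $[c_J,c_{J-1}]$ would be longer than $[c,c']$.
So $[c,c_J]$ is good. Also $J\ge2$, because $[c,c_1]=[c,c^+]$ is slow.
We have cut one period into a good arc and $J\ge2$ steep arcs.

By \eqref{eq:UBB} and \eqref{eq:sum},
\[
q:=2\int_0^tB_k^h\big((m(k)+\Delta(k,t-k)+z+h,\infty)\big)\,\dd k\le C_ze^{-(\lambda-\eps)h}.
\]
By \eqref{eq:rot} and repeated use of \eqref{eq:split}, the lines admitting such a decomposition have measure at most
$2t\,\sup_sB_s^h(\R)\sum_{J\ge2}q^J$.
Once $q\le1/2$, this is at most $C_z\,t\,e^{-(\lambda-3\eps)h}$.
\end{proof}

We can now prove a sharp ballot theorem. Let $y,y'\ge0$, $h,z\in\R$ and $t>L+L'$.
Let $\cS_t(L,L',h;y,y',z)$ be the set of lines with $Y_t>m(t)+z$ such that, at each mark $s$,
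\[
Y_s>-y\ \text{ if }s\le L,\qquad Y_s>m(s)-h\ \text{ if }L<s<t-L',\qquad Y_t-Y_s\le y'\ \text{ if }s\ge t-L'.
\]
If $t$ is large in terms of $L'$ alone, all these lines are $h'$-good with $h':=|h|+y+y'+|z|+1$. Then
\begin{equation}\label{eq:dom}
\Q_t(\cS_t(L,L',h;y,y',z))\le Ce^{\eps h'-\lambda z}.
\end{equation}
We write $A\approx B$ if $\limsup_{t\to\infty}|A-B|\to0$ as $L,L'\to\infty$.
Dominated convergence applies to this relation, by two applications of Fatou's lemma.

\begin{Lemma}\label{Lem:ballot}
There are functions $V,\widehat V:[0,\infty)\to[1,\infty)$ such that, for all $h,y,y',z$,
\[
\Q_t(\cS_t(L,L',h;y,y',z))\approx\tfrac12\widehat V(y)V(y')e^{-z}.
\]
This remains true if $z$ is replaced by $z+o(1)$ and the barrier $m(s)-h$ by any measurable barrier at bounded distance from $m(s)$.
\end{Lemma}

\begin{proof}
For given $y,y'$, the last sentence follows from the first by monotonicity in $z$ and $h$.

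\emph{Step 1: independence of $h$.}
Let $L_0$ be large in terms of $h$, let $L,L'\ge L_0$, and let $t$ be large.
By \eqref{eq:reg} and Lemma \ref{Lem:m}(c), an $L_0$-regular line satisfies the conditions defining $\cS_t$ at all marks in $[L_0,t-L_0]$.
By Lemma \ref{Lem:rep}, replacing $(L,L',h)$ by $(L_0,L_0,0)$ therefore changes the measure of $\cS_t$ by at most $C_{h',z}L_0^{-1/5}$.
So the upper and lower iterated limits do not depend on $h$, and we may take $L=L'$.

\emph{Step 2: the case $y=y'=0$.}
Put $x:=m(t)+z$ and $\cS:=\cS_t(L,L,h;0,0,z)$. Let $N$ be the number of marks $s$ with $R_s\omega\in\cS$. By \eqref{eq:rot},
\[
\Q_t(\cS)=\frac{\Q_t[N;Y_t>x]}{2t},\qquad\text{while}\qquad\frac{\Q_t\{Y_t>x\}}{2t}\to\frac{e^{-z}}2.
\]
Suppose that $\omega$ and $R_s^+\omega$ both belong to $\cS$.
If $s\le L$, the first membership gives $Y_s>0$ and the second gives $Y_s\le0$. The case $s\ge t-L$ is contradictory in the same way.
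So $L<s<t-L$, and both parts of $\omega$ are $h'$-good.
By \eqref{eq:split}, \eqref{eq:rot}, Lemma \ref{Lem:UB} and \eqref{eq:sum},
\[
\frac{\Q_t[N(N-1);Y_t>x]}{2t}\le2\int_L^{t-L}(B_s^{h'}*B_{t-s}^{h'})((x,\infty))\,\dd s\le C_{h,z}L^{-1/5}.
\]
As $N\le1+N(N-1)$, this proves the upper bound.

For the lower bound, let $\eta>0$. By Lemmas \ref{Lem:cycle} and \ref{Lem:rep} and by \eqref{eq:rot}, we can choose $h_1$ and then $L_0$ with the following property.
For large $t$, outside a set of measure $\eta t$, every line with $Y_t>x$ has a rotation at a mark that is $h_1$-good and $L_0$-regular.
Move the origin to this mark and extend periodically.
For $L\ge L_0$ and large $t$, \eqref{eq:reg} gives $Y_s>0$ at all marks with $L_0\le|s|\le2L$.

Let $\tau$ be the last minimizer of $Y$ among the marks in $(-L_0,L_0)$, which now include $0$.
Then $Y_\tau\le0$, $Y_s>Y_\tau$ at the marks in $(\tau,\tau+L]$, and $Y_s\ge Y_\tau$ at the marks in $[\tau-L,\tau)$.
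At marks $\tau+s$ with $L<s<t-L$,
\[
Y_{\tau+s}-Y_\tau>m(\tau+s)-h_1\ge m(s)-h_1-C_{L_0}.
\]
Hence $N\ge1$ if $h=h_1+C_{L_0}$, and the lower iterated limit is at least $(e^{-z}-\eta)/2$.
By Step 1 this holds for every $h$, and we let $\eta\downarrow0$.

\emph{Step 3: the general case.}
Take a line in $\cS_t(L,L,0;y,y',z)$.
Let $\tau$ be the last minimizer of $Y$ among $0$ and the marks in $(0,L]$.
Let $t-\tau'$ be the last minimizer among $t$ and the marks in $[t-L,t)$.
By \eqref{eq:reg} and Lemma \ref{Lem:rep}, the lines with $\tau\vee\tau'\ge L_0$ contribute at most $C_{y,y',z}L_0^{-1/5}$.
The other lines are exactly the concatenations of three parts of the following kinds.
\begin{itemize}
\item The first part has length $\tau<L_0$. It is empty or lies in the set $\widehat{\mathcal L}$ of lines with $-y<Y_\tau\le0$ and $Y_s\ge Y_\tau$ at all marks. Call its increment $\xi$.
\item The last part has length $\tau'<L_0$. It is empty or lies in the set $\mathcal L$ of lines with $0<Y_{\tau'}\le y'$ and $Y_s>0$ at all marks. Call its increment $\xi'$.
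\item The middle part satisfies the conditions of $\cS_{t-\tau-\tau'}$ with windows $L-\tau$ and $L-\tau'$, barrier $m(\tau+s)-\xi$, and last three parameters $(0,0,z-\xi-\xi'+o(1))$.
\end{itemize}
By Step 2, the middle parts have measure $\approx\frac12e^{-z+\xi+\xi'}$, and \eqref{eq:dom} bounds this measure uniformly.
Use \eqref{eq:split} and bounded convergence, and then let $L_0\to\infty$. The claim follows with
\[
\widehat V(y):=1+2\int_0^\infty\Q_\tau[e^{Y_\tau};\widehat{\mathcal L}]\,\dd\tau,\qquad
V(y'):=1+2\int_0^\infty\Q_\tau[e^{Y_\tau};\mathcal L]\,\dd\tau.
\]
Both are finite, because \eqref{eq:dom} bounds their product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
\emph{Step 1: a lower bound.}
By Lemma \ref{Lem:ballot} with $h=y=y'=z=0$ and by \eqref{eq:UBB}, there is $d>0$ with $B_t^1((m(t),m(t)+d])\ge1/4$ for large $t$.
Let $N$ count the particles in $(m(t),m(t)+d]$ at time $t$ whose line is $1$-good. Then $\E[N]\ge1/4$.

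Suppose that the distinguished particle is counted.
A counted particle in the copy attached at the mark $s$ has, within that copy, a $1$-good line with increment greater than $Y_s-d$.
So \eqref{eq:UBB}, \eqref{eq:rep} and \eqref{eq:sum} give
\[
\E[N^2]\le\Q_t\Big[1+C_d\sum_se^{-\lambda(Y_s-m(s))};\ \omega\text{ is $1$-good},\ Y_t>m(t)\Big]\le C_d.
\]
Here we used that $e^{-\lambda\zeta}\le C_he^{-\eps\zeta}$ for $\zeta>-h$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:LB}
\liminf_{t\to\infty}\Prob\{M_t>m(t)\}>0.
\end{equation}

\emph{Step 2: restricting the lines.}
Fix $z\in\R$, put $x:=m(t)+z$, and let $h\ge|z|$.
If a particle beyond $x$ at time $t$ has a line that is not $h$-good, then for some $r\in(0,t)$,
\[
M_r>x-m(t-r)+h=m(r)+\Delta(r,t-r)+z+h.
\]
Choose $c$ with $\Prob\{X_s\ge-c\}\ge1/2$ for $s\le1$.
Following one descendant of the first particle that passes a level $b$ gives
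$\Prob\{\sup_{i\le r\le i+1}M_r>b\}\le2\,\Prob\{M_{i+1}\ge b-c\}$.
We sum over the integers $0\le i\le t$ and use \eqref{eq:UBM} and Lemma \ref{Lem:m}(c).
This shows that the event above has probability at most $C_ze^{-\lambda h}$.

Let $E:=\cS_t(L,L,y;y,y,z)$. Suppose that $y$ is large in terms of $h$ and $L_0$, that $L\ge L_0$, and that $t$ is large.
Then every $h$-good, $L_0$-regular line with $Y_t>x$ belongs to $E$.
Indeed, goodness and $Y_t\le m(t)+\log L_0$ give the conditions at marks within distance $L_0$ of either end, while goodness and \eqref{eq:reg} give the others.
Together with Lemma \ref{Lem:rep}, this yields numbers $\eta(y)\to0$, $y\to\infty$, such that for all large $L$ and then all large $t$,
\begin{equation}\label{eq:outE}
\Prob\{\text{some particle beyond $x$ at time $t$ has its line outside }E\}\le\eta(y).
\end{equation}

\emph{Step 3: Poisson approximation.}
Let $1\le\ell<L$. For $u\in\cN_\ell$, let $E_u$ be the set of lines of length $t-\ell$ which, followed by the line of $u$, belong to $E$.
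Given the process up to time $\ell$, the leader among the descendants of $u$ has its full line in $E$ with probability
$\pi_u:=\Q_{t-\ell}[W;E_u]$, independently for different $u$. By \eqref{eq:outE},
\[
\Big|\Prob\{M_t\le x\}-\E\prod_{u\in\cN_\ell}(1-\pi_u)\Big|\le\eta(y).
\]
We have the elementary bound $|\prod_u(1-\pi_u)-\exp(-\sum_u\pi_u)|\le2\max_u\pi_u$.
By \eqref{eq:UBM}, $\max_u\pi_u\le C_ze^{\lambda M_\ell}$ for large $t$, and $\E[e^{\lambda M_\ell}]\le C\ell^{-\lambda}$.

Define $\pi'_u$ like $\pi_u$, keeping in $W$ only the marks $s\le\ell$.
The many-to-one formula, \eqref{eq:UBM}, \eqref{eq:rep} and \eqref{eq:sum} give
\[
0\le\E\sum_u(\pi_u'-\pi_u)\le\Q_t\Big[\sum_{\ell<s<t-\ell}p(s,Y_s);E\Big]\le C_{y,z}\ell^{-1/5}.
\]
Altogether, for all large $L$ and then all large $t$,
\begin{equation}\label{eq:Poisson}
\Big|\Prob\{M_t\le x\}-\E\exp\Big(-\sum_u\pi'_u\Big)\Big|\le\eta(y)+C_{y,z}\ell^{-1/5}.
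\end{equation}

\emph{Step 4: the limit of $\pi_u'$.}
We work on $\{M_\ell\le0\}$, whose complement has probability at most $C\ell^{-\lambda}$, and write $x_u:=X_u(\ell)$.
Call $u$ \emph{admissible} if all its ancestors split at positions at most $y$. Otherwise $\pi_u'=0$.
For admissible $u$, we expand
\[
\prod_{s\le\ell}(1-p(s,Y_s))=1-\sum_{s\le\ell}W(\omega_{[0,s]})\,p(s,Y_s).
\]
By \eqref{eq:split},
\[
\pi'_u=\Q_{t-\ell}(E_u)-2\int_0^\ell\Q_s\big[W\,p(s,Y_s)\,H_u(s,Y_s);G_y\big]\,\dd s.
\]
Here $G_y$ is the event that $Y>-y$ at all marks and at the endpoint, and $H_u(s,r)$ is the $\Q_{t-\ell-s}$-measure of the continuations from height $r$ that lead into $E_u$.

These continuations form a set as in Lemma \ref{Lem:ballot}, with windows $L-s$ and $L-\ell$, barrier $m(s+\cdot)-y-r$, and last three parameters $(y+r,\,y-x_u,\,z-r-x_u+o(1))$. Hence
\[
H_u(s,r)\approx\tfrac12\widehat V(y+r)V(y-x_u)e^{-z+r+x_u}.
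\]
The same formula with $r=0$ holds for $\Q_{t-\ell}(E_u)$.
By \eqref{eq:dom}, $H_u(s,r)\le C_{y,z,\ell,x_u}e^{(\lambda+3\eps)r}$ for $r>-y$.
Since $p(s,r)\le C_\ell e^{-\lambda r}$ and $\E[e^{3\eps X_s}]\le1$, dominated convergence applies.
We obtain $\sum_u\pi'_u\approx e^{-z}Z_{y,\ell}$, where
\begin{align*}
Z_{y,\ell}&:=c_{y,\ell}\sum_{u\in\cN_\ell\text{ admissible}}V(y-x_u)e^{x_u},\\
c_{y,\ell}&:=\tfrac12\widehat V(y)-\int_0^\ell\Q_s\big[W\,p(s,Y_s)\widehat V(y+Y_s)e^{Y_s};G_y\big]\,\dd s.
\end{align*}
Put $Z_{y,\ell}:=0$ on $\{M_\ell>0\}$. This variable is nonnegative, being a limit of nonnegative quantities, and it does not depend on $z$.

\emph{Step 5: conclusion.}
Let $w^+(z)$ and $w^-(z)$ be the upper and lower limits of $\Prob\{M_t\le m(t)+z\}$.
By \eqref{eq:Poisson} and Step 4,
\[
\lim_{y\to\infty}\limsup_{\ell\to\infty}\big|w^\pm(z)-\E\exp(-e^{-z}Z_{y,\ell})\big|=0.
\]
Thus $w^+=w^-=:w$. Choose $(y_i,\ell_i)$ such that these expectations converge to $w(z)$ for all rational $z$ and $Z_{y_i,\ell_i}$ converges in law on $[0,\infty]$ to some $Z$.
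Then $w(z)=\E\exp(-e^{-z}Z)$ for rational $z$, and by monotonicity for all $z$.
By \eqref{eq:UBM}, $w(+\infty)=1$, so $Z<\infty$ a.s.

Finally, apply the branching property at time $s$ to $\Prob\{M_{t+s}\le m(t)+z\}$ and let $t\to\infty$.
Since $m(t+s)-m(t)\to0$, we get $w(z)=\E\prod_{u\in\cN_s}w(z-X_u(s))$.
Letting $z\to-\infty$ shows that $q:=\Prob\{Z=0\}$ solves $q=\E[q^{\#\cN_1}]$, so $q\in\{0,1\}$.
By \eqref{eq:LB}, $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Bramson}]
We return to general $a,\gamma,v$ and put $S_t:=X_t-vt$. Then
\begin{equation}\label{eq:tilt}
e^{at}\,\Prob\{S_t>x\}=\E^\gamma[e^{-\gamma S_t};S_t>x].
\end{equation}
By Lemma \ref{Lem:m}(a), it suffices to consider integer $t$.

Suppose that, under $\Prob^\gamma$, $S_t/b(t)$ converges to a stable law of index $\alpha\in(1,2]$ with density $g$.
Stone's local limit theorem \cite{Stone65} states that, for each $h>0$,
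$b(t)\,\Prob^\gamma\{S_t\in(x,x+h]\}=hg(x/b(t))+o(1)$ uniformly in $x$.
So \eqref{eq:tilt} is asymptotic to $e^{-\gamma x}g(0)/(\gamma b(t))$ when $x=o(b(t))$. Comparing with $at$, we find
\begin{equation}\label{eq:stable}
D(t)=\log\frac{a\gamma\,t\,b(t)}{g(0)}+o(1).
\end{equation}
Part (a) is the case $b(t)=\sigma\sqrt t$.

For (b), put $x_t:=m(t)-vt=o(t)$. By Lemma \ref{Lem:m}(a) and \eqref{eq:tilt}, for large $t$,
\[
t^{3/2}e^{-D(t)}\le C\sum_{k\ge0}e^{-\gamma k}\sqrt t\;\Prob^\gamma\{S_t-x_t\in(k,k+1]\}.
\]
We show that the right-hand side tends to $0$.
If $S_1$ has finite variance and nonzero mean under $\Prob^\gamma$, this follows from Stone's theorem for the centered process and dominated convergence.
If the variance is infinite, the characteristic function $\varphi$ of $S_1$ under $\Prob^\gamma$ satisfies $-\xi^{-2}\log|\varphi(\xi)|\to\infty$ as $\xi\to0$.
Esseen's inequality \cite{Esseen} and (A1) then give
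\[
\sup_x\Prob^\gamma\{S_t\in(x,x+1]\}\le C\int_{-1}^1|\varphi(\xi)|^t\,\dd\xi=o(t^{-1/2}).
\]
The final assertion follows from (a), (b) and Theorem \ref{Thm:main}.
\end{proof}

\section{Particular cases and examples}\label{sec:Exa}

\begin{Exa}[Tempered stable motion]
Let $1<\alpha<2$, and let $\Psi(\theta)=(1-\theta)^\alpha-1$ for $\theta\le1$ and $\Psi(\theta)=\infty$ for $\theta>1$.
For $a<1$, we have $\gamma<1$, and Theorem \ref{Thm:Bramson}(a) applies.
For $a\ge1$, we have $\gamma=1$ and $v=a-1$, and under $\Prob^\gamma$ the process $X$ is spectrally positive and strictly $\alpha$-stable.
If $a=1$, then \eqref{eq:stable} applies.
If $a>1$, the tail of the stable density shows that \eqref{eq:tilt} is asymptotic to a constant times $t^{-\alpha}e^{-x}$ for $x=o(t)$.
Hence $D(t)=\kappa\log t+\mathrm{const}+o(1)$, where
\[
\kappa=\tfrac32\quad(a<1),\qquad\kappa=1+\tfrac1\alpha\quad(a=1),\qquad\kappa=1+\alpha\quad(a>1).
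\]
Formula \eqref{eq:m} thus contains the three corrections of \cite{Aidekon}, \cite{LZ} and \cite{BHM}.
\end{Exa}

\begin{Exa}[An oscillating delay]
Given a positive function $\psi(t)=o(t)$, we construct a process satisfying (A1) and (A2) with
\[
\limsup_{t\to\infty}\frac{D(t)}{\psi(t)}\ge1\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{D(t)}{\log t}<\infty.
\]
Under a measure $\widetilde\Prob$, let $X$ be a standard Brownian motion with drift $-2$, plus independent jumps of size $n_k$ at rate $2^{-k}n_k^{-2}$, $k\ge1$.
The increasing sequence $n_k\ge2^k$ is chosen inductively below.
Put $a:=\log\widetilde\E[e^{-X_1}]\ge1$, and let $\Prob$ have density $e^{-X_t-at}$ with respect to $\widetilde\Prob$.
Under $\widetilde\Prob$, $X_1$ has negative mean and no exponential moment of positive order.
Therefore $v=0$, $\gamma=1$ and $\Prob^\gamma=\widetilde\Prob$.

Let $X^{(k)}$ be $X$ without the jumps larger than $n_k$. Its $\widetilde\Prob$-mean $\mu_k$ at time $1$ lies in $[-2,-1]$.
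So $\widetilde\E[\exp(\delta_kX_1^{(k)})]=e^{-c_k}$ for some $\delta_k\in(0,1)$ and $c_k>0$ that depend only on $n_1,\dots,n_k$.
At $t=n_{k+1}/3$, distinguishing whether a larger jump has occurred gives
\[
\widetilde\E[e^{-X_t};X_t>-c_kt/2]\le e^{(1+\delta_k)c_kt/2-c_kt}+e^{-n_{k+1}+5t/2}\le2.
\]
Hence $D(t)\ge c_kt/2\ge\psi(t)$ if $n_{k+1}$ is chosen large enough.

At $t=n_{k+1}/|\mu_k|$, the $\widetilde\Prob$-probability of exactly one jump of size $n_{k+1}$ and none larger is at least $ct^{-2}$.
The variable $X^{(k)}_t+n_{k+1}$ is the sum of a centered Gaussian of variance $t$ and an independent centered variable of variance at most $t$.
It therefore lies in $(0,1]$ with probability at least $ct^{-1/2}$.
Thus $e^{at}\Prob\{X_t>0\}\ge ct^{-5/2}$, and \eqref{eq:unif} below gives $D(t)\le8\log t$ for large $k$.
Theorem \ref{Thm:main} shows that $M_t-m(t)$ nevertheless converges in law as $t\to\infty$.
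\end{Exa}

\appendix
\section{Auxiliary results}

We again take $a=\gamma=1$ and $v=0$.
The first lemma is a variant of Stone's ratio limit theorem \cite{Stone66}. Its proof uses the idea behind the Gibbs conditioning principle \cite{Csiszar}.

Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} states that $t^{-1}\log\Prob\{X_t\ge ct\}\to-I(c)$, where $I(c):=\sup_{\theta\ge0}(c\theta-\Psi(\theta))$.
Here $I(0)=1$. Since $\Psi$ attains its minimum, $\Prob\{X_1>0\}>0$.
So the convex function $I$ is finite near $0$ and continuous there.
Moreover, $I(c)<1$ for $c<0$, because $\Psi\ge-1$ and $\Psi(0+)=0$.
With \eqref{eq:F}, it follows that
\begin{equation}\label{eq:Cramer}
m(t)=o(t),\qquad\text{and}\qquad F(t,x)=e^{o(t)}\ \text{ whenever }x=o(t).
\end{equation}

\begin{Lemma}\label{Lem:ratio}
Let $t\to\infty$ along any sequence, and let $x=x(t)=o(t)$.
Then $\Prob\{X_s\in\cdot\mid X_t>x\}-\Prob^\gamma\{X_s\in\cdot\}\to0$ in total variation, uniformly in $s\in[1,2]$.
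Furthermore, $F(t+s,x+y)/F(t,x)\to e^{-y}$ locally uniformly in $(s,y)\in\R^2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Cramer}, the density of $\Prob\{\,\cdot\mid X_t>x\}$ with respect to $\Prob^\gamma$ on $[0,t]$ is at most $e^{-x}/F(t,x)=e^{o(t)}$.
For a Borel set $B$, consider the fraction of the first $n=\lfloor t/s\rfloor$ increments of duration $s$ that lie in $B$.
By exchangeability, its conditional mean is $\Prob\{X_s\in B\mid X_t>x\}$.
By Hoeffding's inequality under $\Prob^\gamma$, it differs from $\Prob^\gamma\{X_s\in B\}$ by more than $\eta$ with conditional probability at most $2e^{o(t)-2\eta^2n}$.
This proves the first claim. In terms of densities, it says that
\begin{equation}\label{eq:L1}
\int\Big|e^{-y}\frac{F(t-s,x-y)}{F(t,x)}-1\Big|\,\Prob^\gamma\{X_s\in\dd y\}\to0.
\end{equation}

Let $\Sigma$ be the support of $X_1$, let $y_1,y_2\in\Sigma$, and let $\eta>0$.
For $s=1$, there are points within distance $\eta$ of $y_1$ and of $y_2$, depending on $t$, at which the integrand in \eqref{eq:L1} tends to $0$.
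By monotonicity,
\[
\limsup\frac{F(t-1,x-y_1+\eta)}{F(t-1,x-y_2-\eta)}\le e^{y_1-y_2+2\eta}.
\]
The sequences $t$ and $x$ are arbitrary, so $\limsup F(t,x-y)/F(t,x)\le e^{d}$ whenever $y<d$ and $d\in\Sigma-\Sigma$.
Multiplying such bounds extends this to all $d$ in the group generated by $\Sigma-\Sigma$, which is dense by (A1).
Hence the upper limit is at most $e^y$ for every real $y$.
Applying this also to $-y$ gives $F(t,x-y)/F(t,x)\to e^y$, locally uniformly by monotonicity.

Inserting this into \eqref{eq:L1} and using the tightness of $(X_s)_{1\le s\le2}$, we get $F(t-s,x)/F(t,x)\to1$ uniformly in $s\in[1,2]$.
Sums and differences of such shifts give all bounded time shifts.
\end{proof}

Since the sequences in the lemma are arbitrary, for every $\delta>0$ there are $\eta,t_0>0$ such that
\begin{equation}\label{eq:unif}
\Big|\log\frac{F(t,x+y)}{F(t,x)}+y\Big|\le\delta\qquad\text{for }t\ge t_0,\ |x|\le\eta t,\ |y|\le1.
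\end{equation}

\begin{proof}[Proof of Lemma \ref{Lem:m}]
(a) The upper bound on $m$ follows from \eqref{eq:F}. Local boundedness follows from $e^t/t>2$ and the tightness of $X$ on bounded time intervals.
For $t\ge1$ and $\eta>0$, we have $F(t,m(t))\le t<F(t,m(t)-\eta)$.
So \eqref{eq:Cramer} and Lemma \ref{Lem:ratio} give $F(t+s,m(t)+z)/(t+s)\to e^{-z}$, locally uniformly in $s$.
Taking $z=\pm\eta$ shows that $m(t+s)-m(t)\to0$ locally uniformly.

(b) Take $\delta\le1$ and $\eta$ as in \eqref{eq:unif}, and let $t\ge t_0$ be so large that $|m(t)|\le\delta\eta t/2$.
For $|z|\le\eta t/2$, iterate \eqref{eq:unif}.
For $|z|>\eta t/2$, use $F(t,m(t)+z)\le e^{-m(t)-z}\le e^{-z+\delta|z|}$.
For bounded $t$, \eqref{eq:F} suffices.

(c) By (a), we may assume that $s\le t$ and that $s$ is large.
Let $X'$ be an independent copy of $X$. Let $\xi_i$ and $\xi'_i$, $i\le n:=\lfloor s\rfloor$, be the first unit increments of $X$ and $X'$. Put
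\[
A:=\{X_s>m(s),\ X'_t>m(t)\},\qquad A':=\{X_s+X'_t>m(s)+m(t)\}.
\]
Given $A$, the variables $\xi_i$ and $\xi_i'$ are independent.
By Lemma \ref{Lem:ratio}, their laws are close in total variation to the nondegenerate law $\Prob^\gamma\{X_1\in\cdot\}$.
So there are constants $\eta,c>0$ such that $N:=\#\{i\le n:|\xi_i-\xi'_i|>\eta\}$ satisfies $\E[N\mid A]\ge2cn$.
This implies $\Prob\{N\ge cn\mid A\}\ge c$.
By (a), there is a constant $d$ with $\Prob\{X_s>m(s)+d\mid A\}\le c/2$. Therefore
\[
\tfrac c2\,\Prob(A)\le\Prob\big(A'\cap\{N\ge cn\}\cap\{m(s)<X_s\le m(s)+d\}\big).
\]

Now interchange $\xi_i$ and $\xi'_i$ with probability $1/2$, independently for each $i$.
This preserves the joint law, the event $A'$ and the number $N$.
Given the original paths, the new value of $X_s$ is a constant plus $\frac12\sum_i\pm(\xi_i-\xi'_i)$, with independent fair signs.
By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}, it falls into a given interval of length $d$ with probability at most $C_{d,\eta}N^{-1/2}$.
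Hence $\Prob(A)\le Cs^{-1/2}\,\Prob(A')$. By (a), there are then constants $c',c''>0$ with
\[
F(s+t,m(s)+m(t))\ge c'\sqrt s\,F(s,m(s))F(t,m(t))\ge c''s^{3/2}(s+t).
\]
By (b) with $\delta=1/8$, the left-hand side is at most $C(s+t)e^{\Delta+|\Delta|/8}$, where $\Delta=\Delta(s,t)$.
For large $s$ this forces $\Delta>0$ and $\frac98\Delta\ge\frac32\log s-C$, which proves (c).
\end{proof}

\end{document}
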